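# White noise dispersion prevents blow-up beyond the mass-critical power, on quantum graphs and on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove almost sure global well-posedness in the energy space, for data of any size, for the Schrödinger equation with white noise dispersion and nonlinearity $\pm|u|^{2\sigma}u$. The result holds for $\sigma\le 7/3$ on every finite metric graph with arbitrary self-adjoint vertex conditions. It holds for $\sigma\le3$ on graphs with a short-time dispersive estimate, including the line, and for energy-subcritical $\sigma\le 3/d$ on $\mathbb R^d$. Earlier large-data global results required $\sigma<2$ on dispersive graphs and $\sigma\le 2/d$ on $\mathbb R^d$.

## 1. Introduction

### Setting

Let $\Gamma$ be a metric graph with finitely many edges, each a compact interval or a half-line. Let $H=-\Delta_\Gamma$, with any local self-adjoint vertex conditions. We also consider $H=-\Delta$ on $\mathbb R^d$. Choose $c$ with $A=H+c\ge1$, and put
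$$U(a)=e^{-iaH},\qquad \mathcal E=D(A^{1/2}),\qquad \|f\|_{\mathcal E}=\|A^{1/2}f\|_2 .$$
On $\mathbb R^d$, $\mathcal E=H^1$. On a graph, $\mathcal E$ is a closed subspace of finite codimension in $H^1(\Gamma)=\bigoplus_eH^1(e)$, with an equivalent norm [BK, §1.4].

Let $\beta$ be a standard Brownian motion. We study $i\,du=Hu\circ d\beta-F(u)\,dt$ in the mild form
$$u(t)=U(\beta_t)u_0+i\int_0^tU(\beta_t-\beta_s)F(u(s))\,ds. \tag{1}$$
On $\mathbb R^d$ the integral is taken in $H^{-1}$. We assume that $F:\mathbb C\to\mathbb C$ is $C^1$ in the real sense, that $F(0)=0$, and that
$$F(z)=g(|z|)z\ \text{ with $g$ real},\qquad |DF(z)|\le C(1+|z|^{2\sigma}). \tag{2}$$
This includes $F(z)=\pm|z|^{2\sigma}z$ for every $\sigma>0$.

### Previous results

**Graphs.** The main theorem of Cîmpean and Grecu [CG, §2.2] is global well-posedness in $L^2(\Gamma)$ for $\sigma<2$. It assumes their hypothesis (H.1): $H$ has finitely many eigenvalues, counted with multiplicity, and $\|U(a)P_c\|_{L^1\to L^\infty}\le C|a|^{-1/2}$, where $P_c$ projects off the eigenfunctions. This excludes all compact graphs. They obtain global solutions in $\mathcal E$, and a diffusion approximation, for $\sigma<2$ on star graphs with certain vertex conditions. On the circle, global well-posedness is known in $L^2$ for $\sigma\le1$ (Chouk–Gubinelli [ChG], Stewart [S]).

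**Euclidean space.** Global well-posedness in $L^2$ is due to de Bouard and Debussche [dBD] for $\sigma<2/d$, and to Debussche and Tsutsumi [DT] for $d=1$, $\sigma=2$. Pathwise results reaching $\sigma=2/d$ are in [ChG, DR, R].

For $\sigma>2/d$, Robert [R] proves local well-posedness. Dumont, Goubet and Mammeri [DGM] treat small data when $d=1$ and $\sigma>3$. Belaouar, de Bouard and Debussche [BBD] conjectured, from scaling and numerics, that solutions are global for $\sigma<4/d$.

I know of no proof of large-data global existence for (1) for any $\sigma>2/d$. The first preprint version of [DR] announced the range $\sigma<4/d$, but the revised version stops at the critical power. Remark 7 shows that the estimates behind that announcement fail.

### New results

We say that a graph satisfies (D) if
$$\|U(a)f\|_\infty\le C|a|^{-1/2}\|f\|_1\qquad(0<|a|\le1,\ f\in L^1\cap L^2). \tag{D}$$
Hypothesis (H.1) implies (D), because eigenfunctions are bounded. In particular, (D) holds on every star graph with any self-adjoint vertex condition ([GI, Theorem A]; see [CG, §2.4]). It also holds on the line, and on the trees and point-interaction models listed in [CG, §2.5].

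**Theorem 1.** *Assume (2) and one of the following.*

- **(A)** *$\Gamma$ is any finite metric graph, compact or not, and $\sigma\le7/3$.*
- **(B)** *$\Gamma$ satisfies (D), and $\sigma\le3$.*
- **(C)** *The space is $\mathbb R^d$ with $d\ge2$, $\sigma\le3/d$ and $(d-2)\sigma<2$.*

*Then for every $u_0\in\mathcal E$, equation (1) has almost surely a unique solution $u\in C([0,\infty);\mathcal E)$. It is adapted and conserves the $L^2$ norm. If $\|u_0\|_2\le M$, then for all $T,R>0$,*
$$\mathbb P\Big(\sup_{t\le T}\|u(t)\|_{\mathcal E}>R\Big)\le Ce^{CT}\,\frac{1+\|u_0\|_{\mathcal E}}{R},\qquad C=C(H,F,M). \tag{3}$$
*If $u_0^n\to u_0$ in $\mathcal E$, the solutions converge in probability in $C([0,T];\mathcal E)$.*

Thus the quintic equation is global on every finite graph, the septic equation is global on the line, and the cubic equation is global on $\mathbb R^3$. We do not assume $F(\mathcal E)\subset\mathcal E$, the invariance required in (H.2) of [CG]. By Brownian scaling and Girsanov's theorem, global existence persists if $\beta_t$ is replaced by $\mu t+\nu\beta_t$, however small $\nu\ne0$ is.

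Two complements follow by more standard arguments. The first adds the endpoint to the $L^2$ theorem of [CG]. The second extends their diffusion approximation.

**Theorem 2.** *Let $\Gamma$ satisfy (D), and let $\sigma\le2$. Almost surely, for every $u_0\in L^2$, equation (1) has a unique solution in $C([0,\infty);L^2)\cap L^4_{\rm loc}([0,\infty);L^\infty)$. It conserves the $L^2$ norm.*

**Corollary 3.** *In case (A) or (B), suppose that $F(\mathcal E)\subset\mathcal E$ and that $DF$ is locally Lipschitz. Let $n_k$ be continuous processes starting at $0$ and converging in law to $\beta$ in $C([0,T])$. Let $u_k$ be the maximal solution of (1) with $n_k$ in place of $\beta$ and datum $u_0\in\mathcal E$. Let $\Omega_k$ be the event that $u_k$ exists on $[0,T]$. Then $\mathbb P(\Omega_k)\to1$, and $\mathbf 1_{\Omega_k}u_k\to u$ in law in $C([0,T];\mathcal E)$.*

The range $3/d<\sigma<4/d$ of the conjecture remains open. I do not claim that the exponents in Theorem 1 are optimal.

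### Method

The time derivative of the kinetic energy is twice the derivative of the potential energy along the linear flow. Since the noise moves the solution along that flow, Itô's formula lets us cancel this term with a corrector. A second corrector bounds the expected time integral of the remaining error. Its weight vanishes at the current position of $\beta$, and this allows its own nonlinear error to be absorbed.

As a result, the time needed to double the energy norm is bounded below in probability, uniformly in the size of that norm. The general use of correctors comes from the perturbed test function method [PSV] and the Itô–Tanaka trick [FGP].

## 2. Preliminaries

Write $(f,g)=\operatorname{Re}\int f\bar g$. Constants $C$ may depend on $H,F,M$. Constants with a subscript $\beta$ also depend on the Brownian path and are almost surely finite.

### Exponents

Condition (2) weakens as $\sigma$ grows. So for Theorem 1 we take $\sigma=7/3$ in (A) and $\sigma=3$ in (B). In (C) we take $\sigma=3/d$ if $d\le5$, and $\sigma$ close to $2/(d-2)$ if $d\ge6$. Put
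$$(p,\theta)=(\infty,\tfrac12)\ \text{ on graphs},\qquad (p,\theta)=\Big(2\sigma+2,\frac{d\sigma}{2\sigma+2}\Big)\ \text{ in (C)},$$
$$q=2/\theta,\qquad m=3/\theta-1 .$$
Then $\frac12\le\theta<1$, and hence $q>2$ and $m-1\le q$. On graphs, $q=4$ and $m=5$. In (C), $p\theta=d\sigma\le3$, so $p\le m+1$.

In all cases we have the Gagliardo–Nirenberg inequality
$$\|f\|_p\le C\|f\|_2^{1-\theta}\|f\|_{\mathcal E}^{\theta}. \tag{4}$$
Under (D), and on $\mathbb R^d$, we also have
$$\|U(b)\|_{L^{p'}\to L^p}\le C|b|^{-\theta}\quad(0<|b|\le1),\qquad \|U(\cdot)f\|_{L^q(J;L^p)}\le C\|f\|_2\quad(|J|\le1). \tag{5}$$
Here $J$ is an interval. The second estimate follows from the first by the usual $TT^*$ argument [KT].

Using a smooth cutoff, write $F=F_1+F_2$, where $F_j(0)=0$, $DF_1$ is bounded, and $|DF_2(z)|\le C|z|^{2\sigma}$. Let $\Phi(z)=\int_0^{|z|}g(s)s\,ds$, so that $\nabla\Phi=F$. In cases (B) and (C), for $\|f\|_2\le M$,
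$$\|F_1(f)\|_2\le C,\qquad \|F_2(f)\|_{p'}\le C(1+\|f\|_p^m),\qquad \Big|\int\Phi(f)\Big|\le C(1+\|f\|_p^{m+1}). \tag{6}$$
In (B) this follows from $\int|f|^{k+2}\le M^2\|f\|_\infty^k$. In (C) it follows from $p\le m+1$.

### Arbitrary graphs

On a general graph we replace (5) by an estimate on short time intervals, in the spirit of [BGT].

**Lemma 4.** *Let $\Gamma$ be any finite graph. If $N\ge1$, $\|f\|_2\le M$ and $\|f\|_{\mathcal E}\le2N$, then for every $\delta>0$,*
$$\int_{-\delta}^{\delta}\|U(b)f\|_\infty^4\,db\le C(1+N\delta).$$

*Proof.* After inserting Kirchhoff vertices of degree two, we may assume there are no loops. Take a partition of unity $(\chi_j)$ indexed by the vertices, with the following properties. Each $\chi_j$ is smooth on the edges and supported on the edges incident to $j$. It equals $1$ near $j$ and on the half-lines at $j$, and it vanishes near all other vertices.

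Extend the edges at $j$ to half-lines, keeping the vertex condition. This gives a star graph, whose Laplacian $H_j$ satisfies (D) and hence (5).

For $f\in D(H)$ and $\psi(b)=U(b)f$, we have $\chi_j\psi\in D(H_j)$ and
$$(i\partial_b-H_j)(\chi_j\psi)=2\chi_j'\psi'+\chi_j''\psi .$$
The right side has $L^2$ norm at most $C\|f\|_{\mathcal E}$. Apply Duhamel's formula and (5) on each star, and sum over $j$. For $|J|\le1$ this gives
$$\|U(\cdot)f\|_{L^4(J;L^\infty)}\le C\big(\|f\|_2+|J|\,\|f\|_{\mathcal E}\big).$$
By density this holds for $f\in\mathcal E$. Now cover $[-\delta,\delta]$ by intervals of length $1/N$. ∎

## 3. The a priori estimate

### 3.1 A regularized equation

Let $\varphi\in C_c^\infty(-1,1)$ be even and nonnegative, with integral $1$. For $0<\varepsilon\le\frac14$ set
$$\Pi=\Pi_\varepsilon=\int\varphi(s)U(\varepsilon s)\,ds=\hat\varphi(\varepsilon H).$$
This is a self-adjoint contraction commuting with $A$. It maps $L^2$ boundedly into every $D(A^k)$, hence into $L^\infty$. The spectral theorem gives
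$$\|(1-\Pi)f\|_2\le C\varepsilon^{1/2}\|f\|_{\mathcal E}. \tag{7}$$
In cases (B) and (C), for $0<|b|\le\frac12$,
$$\|U(b)\Pi^2\|_{L^{p'}\to L^p}\le C\int(\varphi*\varphi)(s)\,|b+\varepsilon s|^{-\theta}ds\le C|b|^{-\theta}, \tag{8}$$
uniformly in $\varepsilon$. Indeed, $|b+\varepsilon s|\ge|b|/2$ on the support when $|b|\ge4\varepsilon$, and otherwise the integral is at most $C\varepsilon^{-\theta}$.

Consider the random differential equation
$$\dot v=i\,\Pi U(-\beta_t)F\big(\Pi U(\beta_t)v\big),\qquad v(0)=u_0 .$$
Its right side is continuous in $t$ and Lipschitz from bounded subsets of $L^2$ into $\mathcal E$. Since $(f,iF(f))=0$, the norm $\|v\|_2$ is conserved. So there is a unique global adapted solution $v\in C^1([0,\infty);\mathcal E)$. The process $u^\varepsilon=U(\beta)v$ solves (1) with $F$ replaced by $\Pi F(\Pi\,\cdot)$.

Define
$$K(t)=\|v(t)\|_{\mathcal E}^2,\qquad y(t,a)=\Pi U(a)v(t),\qquad V(t,a)=\int\Phi(y(t,a))\,dx .$$
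The field $y$ is $C^1$ with values in $L^2\cap L^\infty$. For fixed $\varepsilon$, the fields $y$, $V$ and their first derivatives have deterministic bounds.

For any field $f(t,a)$ we write
$$f_b=f(t,\beta_t+b),\qquad \dot f_b=(\partial_tf)(t,\beta_t+b).$$
In particular, $y_0$ means $y(t,\beta_t)$. With this notation,
$$y_b=U(b)y_0,\qquad \dot y_b=iU(b)\Pi^2F(y_0),\qquad \dot V_b=(F(y_b),\dot y_b). \tag{9}$$
Moreover,
$$\dot K=2(Ay_0,iF(y_0))=2(-iHy_0,F(y_0))=2\,\partial_aV(t,\beta_t). \tag{10}$$

### 3.2 The two correctors

Let $N\ge1$, $\|u_0\|_2\le M$ and $\|u_0\|_{\mathcal E}\le N$. For $T>0$ put
$$\tau=T\wedge\inf\{t:K(t)\ge4N^2\}.$$

**Lemma 5.** *Let $h(t,a)=\mathsf h(y(t,a))$, where $\mathsf h:L^2\cap L^\infty\to[0,\infty)$ is Lipschitz on bounded sets. Suppose there are deterministic $\delta,S,W,Y>0$ such that, for almost every $t\le\tau$,*
$$\text{(a)}\ \int_{-\delta}^\delta h_b\,db\le S,\qquad\qquad \text{(b)}\ \int_{-\delta}^\delta|b|\,|\dot h_b|\,db\le\tfrac12h_0,$$
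$$\text{(c)}\ \int_{-\delta}^\delta|V_b|\,db\le W,\qquad\qquad \text{(d)}\ \int_{-\delta}^\delta|\dot V_b|\,db\le Yh_0 .$$
*Then, with an absolute constant $C_0$,*
$$\mathbb EK(\tau)\le N^2+C_0(W+\delta SY)(1+T\delta^{-2}).$$

*Proof.* Write $[k,f](t)=\int k(b)f(t,\beta_t+b)\,db$. Let $f$ be $h$ or $V$. It is bounded, continuous, adapted and uniformly Lipschitz in $t$.

For $k\in C_c^\infty(\mathbb R)$ and fixed $a$, apply Itô's product rule to $k(a-\beta_t)f(t,a)$. The stochastic integral has a bounded integrand, so its value at $\tau$ has mean zero. Taking expectations and integrating in $a$ gives
$$\mathbb E\,[k,f]\Big|_0^\tau=\mathbb E\int_0^\tau\Big(\tfrac12[k'',f]+[k,\partial_tf]\Big)dt. \tag{11}$$

Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Set $w(b)=|b|\chi(b/\delta)$. Then $w''$ is twice the Dirac mass at $0$ plus a function $\zeta\in C_c^\infty(-\delta,\delta)$, and
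$$0\le w\le|b|,\qquad |w'|\le C,\qquad |\zeta|\le C\delta^{-1},\qquad |\zeta'|\le C\delta^{-2}.$$
Let $\varrho_n$ be standard mollifiers.

*First corrector.* Use (11) with $f=V$ and $k=w'*\varrho_n$. Then $k''=2\varrho_n'+\zeta'*\varrho_n$, and
$$[\varrho_n',V]=-[\varrho_n,\partial_aV]\longrightarrow-\partial_aV(t,\beta_t).$$
By dominated convergence and (10),
$$\mathbb EK(\tau)-K(0)=-2\,\mathbb E\,[w',V]\Big|_0^\tau+\mathbb E\int_0^\tau\big([\zeta',V]+2[w',\partial_tV]\big)dt .$$
Conditions (c) and (d) now give
$$\mathbb EK(\tau)\le N^2+CW(1+T\delta^{-2})+CY\,\mathbb E\int_0^\tau h_0\,dt. \tag{12}$$

*Second corrector.* Use (11) with $f=h$ and $k=w*\varrho_n$. In the limit,
$$\mathbb E\int_0^\tau h_0\,dt=\mathbb E\,[w,h]\Big|_0^\tau-\mathbb E\int_0^\tau\Big(\tfrac12[\zeta,h]+[w,\partial_th]\Big)dt .$$
By (a) and (b), the right side is at most
$$\delta S+CT\delta^{-1}S+\tfrac12\,\mathbb E\int_0^\tau h_0\,dt .$$
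The last term is finite and can be absorbed. Hence $\mathbb E\int_0^\tau h_0\,dt\le C\delta S(1+T\delta^{-2})$. Insert this in (12). ∎

### 3.3 The doubling estimate

**Proposition 6.** *In each of the cases (A), (B), (C) there are $t_0>0$ and $N_0\ge1$, depending only on $H,F,M$, such that $\mathbb EK(\tau)\le\frac32N^2$ whenever $T=t_0$ and $N\ge N_0$.*

*Proof.* For $t\le\tau$ and all $b$, we have $\|y_b\|_2\le M$ and $\|y_b\|_{\mathcal E}\le2N$. All constants below are independent of $\varepsilon$, $N$ and $\delta$.

**Case (A).** Let $\delta=\eta N^{-2/3}$, with $\eta\in(0,1]$ to be chosen. Put
$$h=1+\big\||y|^{17/3}\big\|_2,\qquad G_b=1+\|y_b\|_\infty^{14/3}.$$
By (4) and Lemma 4,
$$\int_{-\delta}^\delta G_b\,db\le CN^{1/3}(1+N\delta)\le CN^{2/3}.$$
From (2) and the mass bound,
$$|V_b|+\|F(y_b)\|_2\le Ch_b\le CG_b .$$
By (9), $\|\dot y_b\|_2\le Ch_0$. Therefore
$$|\dot h_b|+|\dot V_b|\le CG_b\|\dot y_b\|_2\le CG_bh_0 .$$
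So (a), (c) and (d) hold with $S=W=Y=CN^{2/3}$. The integral in (b) is at most $C\delta N^{2/3}h_0=C\eta h_0$. Fix $\eta$ so that (b) holds. Lemma 5 gives
$$\mathbb EK(\tau)\le N^2+CN^{2/3}+C\eta^{-2}TN^2 .$$
Take $T$ small and $N$ large.

**Cases (B) and (C).** Let $\delta\le\frac12$ and
$$h=N^{1-\theta}+\|y\|_p^m,\qquad \phi(b)=\|y_b\|_p .$$
Norms in $b$ are taken on $[-\delta,\delta]$. By (4) and (5), $\phi\le CN^\theta$ and $\|\phi\|_{L^q}\le C$. Since $q\theta=2$, it follows that
$$\|\phi^s\|_{L^r}\le CN^{\max(\theta s-2/r,\,0)}\qquad(s>0,\ r\ge1). \tag{13}$$
We shall use the identities $\theta m=3-\theta$ and $2/q'=2-\theta$.

Write $\dot y_b=z_1(b)+z_2(b)$, where $z_j(b)=iU(b)\Pi^2F_j(y_0)$. By (5), (6) and (8),
$$\|z_1(b)\|_2\le C,\qquad \|z_1\|_{L^q_bL^p}\le C,\qquad \|z_2(b)\|_p\le C|b|^{-\theta}h_0. \tag{14}$$

*Conditions (a) and (c).* By (6) and (13), these hold with $S=CN^{1-\theta}$ and $W=CN$.

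*Condition (b).* We have $|\dot h_b|\le m\phi(b)^{m-1}\|\dot y_b\|_p$. Since $m-1\le q$, (13) and (14) give
$$\int_{-\delta}^\delta|b||\dot h_b|\,db\le C\delta\|\phi^{m-1}\|_{L^{q'}}+C\delta^{1-\theta}h_0\|\phi^{m-1}\|_{L^1}\le C\delta N^{1-\theta}+C\delta^{1-\theta}h_0 .$$
As $h_0\ge N^{1-\theta}$, this is at most $C\delta^{1-\theta}h_0$. So (b) holds for all small $\delta$, independently of $N$.

*Condition (d).* We estimate the four terms of $\dot V_b=\sum_{j,k}(F_j(y_b),z_k(b))$.

1. By (6) and (14), $|(F_1(y_b),z_1(b))|\le C$.

2. By (6), (13) and (14),
$$\int|(F_2(y_b),z_1(b))|\,db\le C\|1+\phi^m\|_{L^{q'}}\le CN .$$

3. We claim that $|(F_1(y_b),z_2(b))|\le CNh_0$. In (B), this follows from $\|z_2(b)\|_2\le C\|y_0\|_\infty^6\le CN^{1/2}h_0$. In (C), Sobolev's inequality bounds the pairing by
$$\|\Pi^2U(-b)F_1(y_b)\|_p\,\|F_2(y_0)\|_{p'}\le C\|F_1(y_b)\|_{H^1}h_0\le CNh_0 .$$

4. Finally,
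$$\int|(F_2(y_b),z_2(b))|\,db\le Ch_0\int|b|^{-\theta}(1+\phi^m)\,db .$$
In the last integral, the region $|b|\le N^{-2}$ contributes at most $CN^{-2(1-\theta)}N^{3-\theta}$. The rest contributes at most $CN^{2\theta}N^{1-\theta}$, by (13). Both quantities equal $CN^{1+\theta}$.

Since $h_0\ge1$, condition (d) holds with $Y=CN^{1+\theta}$. Thus $SY\le CN^2$. Lemma 5 with $T=\delta^2$ gives
$$\mathbb EK(\tau)\le N^2+C(N+\delta N^2).$$
Take $\delta$ small and $N$ large. ∎

### 3.4 Iteration

By Proposition 6 and Markov's inequality, $\|u^\varepsilon\|_{\mathcal E}$ reaches $2N$ by time $t_0$ with probability at most $3/8$.

Let $N_1=\max(N_0,\|u_0\|_{\mathcal E})$ and $\tau_0=0$. For $k\ge1$, let $\tau_k$ be the first time that $\|u^\varepsilon\|_{\mathcal E}=2^kN_1$. On $\{\tau_k<\infty\}$, the process $u^\varepsilon(\tau_k+\cdot)$ solves the same regularized equation with the same mass. It is driven by the Brownian motion $\beta_{\tau_k+\cdot}-\beta_{\tau_k}$, which is independent of $\mathcal F_{\tau_k}$.

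Choose $\lambda$ with $e^{-\lambda t_0}=1/8$. On $\{\tau_k<\infty\}$ we then have
$$\mathbb E\big[e^{-\lambda(\tau_{k+1}-\tau_k)}\,\big|\,\mathcal F_{\tau_k}\big]\le\tfrac38+\tfrac18=\tfrac12 .$$
Hence $\mathbb Ee^{-\lambda\tau_k}\le2^{-k}$, and $\mathbb P(\tau_k\le T)\le e^{\lambda T}2^{-k}$ for every $T$. Consequently, for all $T,R>0$ and uniformly in $\varepsilon$,
$$\mathbb P\Big(\sup_{t\le T}\|u^\varepsilon(t)\|_{\mathcal E}>R\Big)\le\frac{2e^{\lambda T}N_1}{R}. \tag{15}$$

## 4. Pathwise linear estimates

Fix $T$. By Trotter's theorem [RY, Ch. VI], Brownian local time is almost surely jointly continuous. We work with paths for which this holds. For every interval $I\subset[0,T]$ and Borel $f\ge0$,
$$\int_If(\beta_t)\,dt=\int f(a)L_I(a)\,da. \tag{16}$$
Here $L_I$ is continuous and supported in the compact interval $\beta([0,T])$. Also $\sup_aL_I(a)\to0$ uniformly as $|I|\to0$.

We use (16) to transfer Strichartz estimates to the modulated flow, as in [R]. Whenever (5) holds,
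$$\|U(\beta_t)f\|_{L^q(I;L^p)}\le C_{\beta,T}\big(\sup_aL_I(a)\big)^{1/q}\|f\|_2. \tag{17}$$

On graphs, put $\mathcal S=L^\infty_tL^2$ and $\mathcal N=L^1_tL^2$. In case (C), put $\mathcal S=L^\infty_tL^2\cap L^q_tL^p$ and $\mathcal N=L^1_tL^2+L^{q'}_tL^{p'}$. For $I=[t_1,t_2]\subset[0,T]$,
$$\Big\|U(\beta_t)f+\int_{t_1}^tU(\beta_t-\beta_s)G(s)\,ds\Big\|_{\mathcal S(I)}\le C_{\beta,T}\big(\|f\|_2+\|G\|_{\mathcal N(I)}\big). \tag{18}$$
On graphs this is unitarity. In (C) it follows from (17), its dual, Minkowski's inequality and the Christ–Kiselev lemma [CK]. That lemma says that restricting an integral operator to $s<t$ preserves $L^{q'}_t\to L^q_t$ boundedness when $q'<q$.

**Remark 7.** Estimate (17) cannot be pushed past the deterministic scaling (see also [R]). On $\mathbb R^d$, let $f\ne0$ be a Schwartz function and $f_N=N^{d/2}f(N\cdot)$. Almost surely $L_{[0,T]}$ is continuous and positive at $0$. So for $r>0$, $s\ge2$ and large $N$, (16) gives
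$$\int_0^T\|U(\beta_t)f_N\|_s^r\,dt\ge c_\beta N^{rd(1/2-1/s)-2}.$$
Thus no $L^2\to L^r_tL^s_x$ estimate holds when $rd(\frac12-\frac1s)>2$.

For a pure power, the case $r=s=2\sigma+2$ of this integral is, up to sign, the pairing of $f_N$ with $\int_0^TU(-\beta_t)F(U(\beta_t)f_N)\,dt$. So for $\sigma>2/d$ the first Picard iterate is unbounded on balls of $L^2$. This is why Theorem 1 is set in the energy space.

The next lemma replaces the assumption $F(\mathcal E)\subset\mathcal E$.

**Lemma 8.** *On any finite graph, for every interval $I\subset[0,T]$,*
$$\Big\|\int_IU(-\beta_s)G(s)\,ds\Big\|_{\mathcal E}\le C_{\beta,T}\|G\|_{L^2(I;H^1(\Gamma))}.$$

*Proof.* Let $f$ have bounded spectral support, and let $\psi(a)=U(a)f$. Primes denote $x$-derivatives. We first show that, for every bounded interval $J$ and every endpoint $x$ of an edge,
$$\int_J|\psi'(a,x)|^2\,da\le C_J\|f\|_{\mathcal E}^2. \tag{19}$$

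For $n\ge1$ put $f_n=\mathbf 1_{[n,n+1)}(A^{1/2})f$ and $\psi_n=U(a)f_n$. Then
$$\|\psi_n'\|_2+\|\psi_n''+n^2\psi_n\|_2\le Cn\|f_n\|_2 .$$
The function $Q=|\psi_n'|^2+n^2|\psi_n|^2$ satisfies $Q'=2\operatorname{Re}\big(\overline{\psi_n'}(\psi_n''+n^2\psi_n)\big)$ on each edge. Hence
$$\|\psi_n'\|_\infty^2\le C(\|Q\|_1+\|Q'\|_1)\le Cn^2\|f_n\|_2^2 .$$

The function $a\mapsto\psi_n'(a,x)$ has Fourier support in $c-[n^2,(n+1)^2]$. Take a Schwartz function $\omega$ with compactly supported Fourier transform and $|\omega|\ge1$ on $J$. The Fourier supports of the functions $\omega\psi_n'(\cdot,x)$ have bounded overlap. By Plancherel's theorem, the left side of (19) is at most $C_J\sum_nn^2\|f_n\|_2^2$. This proves (19).

Now let $Z=\int_IU(-\beta_s)G(s)\,ds$. Integrating by parts on each edge gives
$$|(Z,Af)|\le C\int_I\|G(s)\|_{H^1}\Big(\|f\|_{\mathcal E}+\sum_x|\psi'(\beta_s,x)|\Big)ds,$$
where $x$ runs over the endpoints of the edges. By Cauchy–Schwarz, (16) and (19), this is at most $C_{\beta,T}\|G\|_{L^2H^1}\|f\|_{\mathcal E}$. Take $f=\mathbf 1_{[1,n]}(A)Z$ and let $n\to\infty$. ∎

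## 5. Proof of Theorem 1

**Step 1: stability and uniqueness.** Let $u_1,u_2\in C([0,T];L^2)$ be bounded by $R$ in $\mathcal E$. Suppose that $u_j$ solves (1) with datum $u_j(0)$ and with $F(u_j)$ replaced by $F(u_j)+e_j$. By (4) and Hölder's inequality, for $|I|\le1$,
$$\|F(u_1)-F(u_2)\|_{\mathcal N(I)}\le C_R|I|^{1-\theta}\|u_1-u_2\|_{\mathcal S(I)}. \tag{20}$$
On graphs this uses only the $L^\infty$ bound. In (C), put the $F_1$ term in $L^1L^2$ and the $F_2$ term in $L^{q'}L^{p'}$, and note that $1/q'-1/q=1-\theta$.

Applying (18) and (20) on successive short intervals gives
$$\|u_1-u_2\|_{\mathcal S([0,T])}\le C_{\beta,R,T}\big(\|u_1(0)-u_2(0)\|_2+\|e_1-e_2\|_{\mathcal N([0,T])}\big). \tag{21}$$
This proves uniqueness.

**Step 2: the regularization error.** The process $u^\varepsilon$ solves (1) with error $e_\varepsilon(u^\varepsilon)$, where
$$e_\varepsilon(f)=\Pi\big(F(\Pi f)-F(f)\big)+(\Pi-1)F(f).$$
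We claim that $e_\varepsilon(f)\to0$ uniformly for $\|f\|_{\mathcal E}\le R$. The convergence is in $L^2$ on graphs. In (C) it is in $L^2$ for the $F_1$ part and in $L^{p'}$ for the $F_2$ part.

On graphs, the first term is handled by (7) and the $L^\infty$ bound. For the second, $F(f)$ is bounded in $H^1(\Gamma)$. Moreover $\|1-\Pi\|_{H^1(\Gamma)\to L^2}\to0$, by (7), the strong convergence $\Pi\to1$, and the finite codimension of $\mathcal E$.

In (C), the $F_1$ part is handled by (7), because $F_1$ is Lipschitz. For the $F_2$ part, $\Pi$ is convolution with a Schwartz approximate identity at scale $\sqrt\varepsilon$, so it is uniformly bounded on $L^{p'}$. The map $F_2:L^p\to L^{p'}$ is Lipschitz on bounded sets, and $\|\Pi f-f\|_p\to0$ uniformly by (4) and (7). This handles the first term. For the second, (4) gives
$$\|F_2(f)(\cdot+x)-F_2(f)\|_{p'}\le C_R\|f(\cdot+x)-f\|_p\le C_R|x|^{1-\theta}.$$
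The claim follows.

**Step 3: existence.** Consider the event that $u^\varepsilon$ and $u^{\varepsilon'}$ are both bounded by $R$ in $\mathcal E$ on $[0,T]$. By (15), its complement has probability $O(1/R)$, uniformly in $\varepsilon,\varepsilon'$. On this event, Steps 1 and 2 bound $\|u^\varepsilon-u^{\varepsilon'}\|_{\mathcal S}$ by $C_{\beta,R,T}$ times a deterministic quantity that tends to $0$ as $\varepsilon,\varepsilon'\to0$. So $(u^\varepsilon)$ is Cauchy in probability in $C([0,T];L^2)$.

Along some sequence $\varepsilon_n\to0$, it therefore converges almost surely to an adapted process $u$ with $\|u(t)\|_2=\|u_0\|_2$. By weak lower semicontinuity,
$$\sup_{t\le T}\|u(t)\|_{\mathcal E}\le\Lambda:=\liminf_n\,\sup_{t\le T}\|u^{\varepsilon_n}(t)\|_{\mathcal E}.$$
By Fatou's lemma, $\mathbb P(\Lambda>R)$ obeys the bound in (15). This gives (3), and $\Lambda<\infty$ almost surely.

So for almost every path, a further subsequence is bounded in $L^\infty(0,T;\mathcal E)$. Along it, (4) gives convergence in $C([0,T];L^2\cap L^p)$. By (18), (20) and Step 2, we may pass to the limit in the equation. Thus $u$ solves (1) on $[0,T]$. By uniqueness, the solutions for $T=1,2,\dots$ define a global solution.

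**Step 4: continuity in time.** On graphs, $F(u)\in L^\infty(0,T;H^1(\Gamma))$. Lemma 8 then shows that $U(-\beta_t)u(t)$, and hence $u(t)$, is continuous in $\mathcal E$.

In (C), apply (21) to $u$ and its spatial translates. This gives $\|u(\cdot+x)-u\|_{\mathcal S}\le C_\beta|x|$, so $\nabla u\in\mathcal S$. As in (20), $\nabla F(u)\in\mathcal N$. The $\mathcal N(I)$ norm of a fixed function tends to $0$ with $|I|$. So (18) shows that $U(-\beta_t)u(t)$, and hence $u(t)$, is continuous in $H^1$.

**Step 5: continuity in the datum.** Let $u_0^n\to u_0$ in $\mathcal E$. By (3), it suffices to fix a path and prove convergence along any subsequence whose solutions $u^n$ are bounded by some $R$ in $C([0,T];\mathcal E)$. By (21) and (4), $u^n\to u$ in $C([0,T];L^2\cap L^p)$. Write
$$\nabla\big(F(u^n)-F(u)\big)=DF(u^n)\nabla(u^n-u)+r_n,\qquad r_n=\big(DF(u^n)-DF(u)\big)\nabla u .$$

On graphs, $r_n\to0$ in $L^\infty_tL^2$, because $DF$ is uniformly continuous on bounded sets. Lemma 8 gives
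$$\|u^n(t)-u(t)\|_{\mathcal E}^2\le o(1)+C_{\beta,R,T}\int_0^t\|u^n-u\|_{\mathcal E}^2\,ds,$$
and Gronwall's lemma applies.

In (C), $r_n\to0$ in $\mathcal N$ by dominated convergence. Here we use that $\nabla u\in\mathcal S$, that $DF_1$ is bounded and continuous, and that $DF_2:L^p\to L^{p/(p-2)}$ is continuous and bounded on bounded sets. The term $DF(u^n)\nabla(u^n-u)$ is absorbed on short intervals, as in Step 1. Hence $\nabla u^n\to\nabla u$ in $\mathcal S$. ∎

## 6. Proofs of the complements

**Proof of Theorem 2.** We may take $\sigma=2$ in (2). Let $I=[t_1,t_2]\subset[0,T]$, and let the datum at $t_1$ have $L^2$ norm at most $M$. By (17),
$$\|U(\beta_t)f\|_{L^4(I;L^\infty)}\le\gamma(I)\|f\|_2,$$
where $\gamma(I)\to0$ uniformly as $|I|\to0$. The set
$$B=\{u\in C(I;L^2):\ \|u\|_{L^\infty L^2}\le2M,\ \|u\|_{L^4L^\infty}\le\eta\}$$
is complete for the $L^\infty L^2$ metric, by Fatou's lemma. For $u,\tilde u\in B$,
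$$\|F(u)-F(\tilde u)\|_{L^1L^2}\le C(|I|+\eta^4)\|u-\tilde u\|_{L^\infty L^2}.$$
Choose $\eta$, and then $|I|$, so that $C(|I|+\eta^4)\le\frac12$ and $2M\gamma(I)\le\eta$. By Minkowski's inequality, the Duhamel map sends $B$ into itself. It is also a contraction.

For the fixed point, $v=U(-\beta)u$ is absolutely continuous in $L^2$, and $(v,\dot v)=(u,iF(u))=0$. So the mass is conserved. The admissible length of $I$ depends on the datum only through $M$, so finitely many steps cover $[0,T]$.

Uniqueness follows from Gronwall's lemma with the integrable coefficient $C(1+\|u\|_\infty^4+\|\tilde u\|_\infty^4)$. ∎

**Proof of Corollary 3.** Under the hypotheses, $F:\mathcal E\to\mathcal E$ is Lipschitz on bounded sets. For a continuous path $n$ with $n(0)=0$, the function $v=U(-n)u$ solves the ordinary differential equation
$$\dot v=X(n(t),v),\qquad X(a,v)=iU(-a)F(U(a)v),$$
in $\mathcal E$. The field $X$ is jointly continuous. It is Lipschitz in $v$ on bounded sets, uniformly in $a$.

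Let $\mathcal O$ be the set of paths whose solution exists on $[0,T]$. Let $n\in\mathcal O$ have solution $v$, and let $\tilde n\to n$ uniformly. Since $v([0,T])$ is compact,
$$\sup_{t\le T}\|X(\tilde n(t),v(t))-X(n(t),v(t))\|_{\mathcal E}\to0 .$$
Apply Gronwall's lemma up to the first time at which the two solutions are at distance $1$. This shows that $\mathcal O$ is open and that $n\mapsto u$ is continuous from $\mathcal O$ to $C([0,T];\mathcal E)$.

By Theorem 1, $\mathcal O$ has Wiener measure one. The portmanteau theorem gives $\mathbb P(\Omega_k)\to1$. The continuous mapping theorem, applied to the solution map extended by zero outside $\mathcal O$, gives the convergence in law. ∎
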